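\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Dynamical response of anisotropic rotors of the ``GGG'' type: the normal modes and the number of instability regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotor whose suspensions are stiffer in one direction than in the other is unstable in certain intervals of spin speed. For the three-body GGG accelerometer, built to test the Equivalence Principle, Comandi {\it et al.} computed the normal modes numerically and reported three such regions.

We extend their model to $N$ bodies and an arbitrary stiffness matrix, and prove that it has at most $N(N+1)/2$ instability regions, however strong the anisotropy. The bound is attained for every $N$. It remains valid with any isotropic non-rotating damping below the critical value, and for the set of speeds at which the growth rate exceeds any given level. With rotating damping as well, the number is at most $N^2+\lceil N/2\rceil$.

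For a single anisotropic suspension we give the secular equation in closed form, and an explicit condition under which the first bound is reached. The undamped GGG model satisfies it and has exactly six instability regions, the three additional ones lying near $0.50$, $0.68$ and $1.09$ Hz. Finally, we show that polar moments of inertia, which drop out of that model, can break the bound: we construct a three-body rotor with at least seven regions.
\end{abstract}

\maketitle

\section{Introduction}

The Equivalence Principle has been tested in orbit to a few parts in $10^{15}$~\cite{Touboul}. The ``Galileo Galilei'' proposal aims at $10^{-17}$ with test cylinders that spin faster than their natural frequencies, and GGG is its laboratory prototype~\cite{Nobili}. Such an instrument must pass through its instability regions on the way to the working speed, and must be operated away from them. One therefore needs to know where they are, and to be sure that the list is complete.

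Comandi {\it et al.}~\cite{Comandi} set up a three-body model of GGG and computed its normal modes for the parameters of the apparatus. They solved the one-cylinder problem analytically at low and high spin. They also reported three instability regions, located where a natural frequency equals the spin frequency.

The general question is an old one. For one body with unequal stiffnesses it was solved by Brouwer and by Prandtl in 1918: there is a single region, between the two natural frequencies. See Ref.~\cite{KirillovB} for the history, Ref.~\cite{Smith} for damping, and Ref.~\cite{BBS} for one particle in three dimensions. With more degrees of freedom, flutter can also occur where twice the spin frequency is close to the sum of two different whirl frequencies. These combination resonances are known in rotor dynamics~\cite{YO} and from Krein's theory of parametric resonance~\cite{YS}. Their unfolding at weak anisotropy and weak damping has been described in detail by MacKay~\cite{MacKay} and Kirillov~\cite{KirillovC}.

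For $N$ bodies, first-order theory thus suggests $N(N+1)/2$ regions, one for each pair of modes. It does not control what happens when resonances overlap or the anisotropy is strong, since a pair of complex frequencies may then return to the real axis and collide again. We know of no sharp bound on the number of regions in that regime.

Our main result, Theorem~\ref{T1}, is that $N(N+1)/2$ is the true maximum in the model of Ref.~\cite{Comandi}, for any anisotropy. This is not automatic: in Sec.~\ref{SecPolar} gyroscopic terms produce more regions than there are pairs of modes. Theorem~\ref{T2} locates the regions and shows that they are open. Its first part is a comparison argument in the spirit of Krein and Yakubovich~\cite{YS}.

Section~\ref{SecRot} recalls the apparatus, Sec.~\ref{SecMod} gives the model and Sec.~\ref{SecMet} the method. The results are in Sec.~\ref{SecRes} and the conclusions in Sec.~\ref{SecCon}. Three appendices contain the longer proofs.

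\section{The GGG rotor: overview}\label{SecRot}

The instrument of Ref.~\cite{Comandi} consists of an outer and an inner $10$ kg cylinder ($o$ and $i$), hung from the two ends of a vertical arm ($a$). The arm hangs by its midpoint from a shaft spinning at angular velocity $\Omega=2\pi\nu_s$. The three joints are laminar suspensions, and in the model only the central one is anisotropic.

At rest there is a differential mode near $0.09$ Hz, with measured periods of $11.7$ s and $10.8$ s in the two principal directions. The two common modes are reported at $0.91$ and $1.26$ Hz.

\section{The model}\label{SecMod}

\subsection{The Lagrangean}

Consider $N$ bodies, each with two small transverse coordinates. We collect these in $q=(x,y)\in\mathbb R^{2N}$, measured in the rotating frame. For an $N\times N$ matrix $A$ we write $\hat A=\diag(A,A)$, and we set
\begin{equation}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \nabla=\frac{d}{dt}+\Omega J ,
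\end{equation}
so that $\nabla q$ is the velocity relative to the laboratory. To second order about the centered position,
\begin{equation}
{\cal L}=\tfrac12(\nabla q)^T\hat M\,\nabla q-\tfrac12\Omega\,(Jq)^T\hat P\,\nabla q-\tfrac12 q^TKq .
\end{equation}
The mass matrix $M>0$ and the polar inertia matrix $P\ge0$ are real, symmetric and $N\times N$. The stiffness $K>0$ is an arbitrary real symmetric $2N\times2N$ matrix. At this order a mounting offset adds only a constant force, and we omit it.

One has $P=0$ for point masses on a shaft. This is also the case for the Lagrangean in Sec.~III\,B of Ref.~\cite{Comandi}. There the polar moment $I_\zeta$ of a body tilted by $\theta$ enters only through
\begin{equation}
I_\zeta\Omega^2\left(-\cos\theta+\tfrac12\cos^2\theta\right)=\mathrm{const}+O(\theta^4).
\end{equation}
(Appendix~A of that paper has the opposite sign for the first term. We follow its main text, which gives the spin-independent branches that it reports.) A rigid-body calculation gives instead $P=\diag(I_{\lambda\zeta})$, $\lambda=a,o,i$, so we keep $P$ wherever possible.

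\subsection{Linearized equations of motion with damping}

Let the $N\times N$ matrix $C\ge0$ describe isotropic non-rotating damping. Let the $2N\times2N$ matrix $R\ge0$ describe rotating damping. Both are real and symmetric, and both dissipative forces of Ref.~\cite{Comandi} have this form. Then
\begin{equation}\label{eom}
\hat M\nabla^2q+(\hat C-\Omega\hat PJ)\nabla q+R\dot q+Kq=0 .
\end{equation}
There are $4N$ values of $\sigma$, counted with multiplicity, for which $q\propto e^{i\sigma t}$ is a solution. The growth rate
\begin{equation}
\Gamma(\Omega)=\max\,\re(i\sigma)
\end{equation}
is continuous in $\Omega$. We have $\Gamma(0)\le0$, because the energy cannot increase at zero spin. An {\it instability region} is a connected component of $\{\Omega>0:\Gamma(\Omega)>0\}$.

\section{The analytical method}\label{SecMet}

\subsection{General considerations}

The unitary matrix $T=2^{-1/2}\bigl(\begin{smallmatrix}1&1\\-i&i\end{smallmatrix}\bigr)$ turns $J$ into $\diag(i,-i)$ and commutes with every $\hat A$. Put
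\begin{equation}
H=T^*KT,\qquad G=T^*RT,\qquad u=\Omega+\sigma,\qquad v=\Omega-\sigma .
\end{equation}
With $q=T\psi\,e^{i\sigma t}$ and $\psi=(\phi,\chi)$, Eq.~(\ref{eom}) becomes $Q\psi=0$, where
\begin{equation}\label{Q}
Q=H-\diag(u^2M-u\Omega P,\;v^2M-v\Omega P)+i\left[\diag(uC,-vC)+\sigma G\right].
\end{equation}
A neutral mode is seen in the laboratory at the two frequencies $u$ and $v$. The relation $u+v=2\Omega$ is the origin of the scissors shape noted in Ref.~\cite{Comandi}.

Take $P=0$ and $M=1$. Regard $u$ and $v$ as independent complex variables, with $\sigma=(u-v)/2$, and define
\begin{equation}
Q_\pm=H-\diag(u^2,v^2)\pm i\left[\diag(uC,-vC)+\sigma G\right],\qquad F_\pm=\det Q_\pm .
\end{equation}
For real $u,v$ we have $Q_+=Q$ and $Q_-=Q^*$. A neutral mode is therefore a real common zero of $F_+$ and $F_-$.

The number of real common zeros varies with the parameters. The idea is to count instead all the common zeros in the complex domain
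\begin{equation}
{\cal D}=\{(u,v):\re u>0,\ \re v>0\},
\end{equation}
whose number does not vary. Call $(H,C)$ {\it admissible} if
\begin{equation}\label{adm}
H+\diag(\rho^2+\rho C,\;\eta^2+\eta C)>0\qquad\text{for all real }\rho,\eta .
\end{equation}
Since $\rho^2+\rho C\ge-C^2/4$, this holds whenever $K>\hat C^2/4$.

\begin{lemma}\label{L1}
Let $(H,C)$ be admissible. The number of common zeros of $F_+$ and $F_-$ in ${\cal D}$, counted with multiplicity, is exactly $2N^2$ if $G=0$ and $C>0$. It is exactly $4N^2$ if $G>0$ and $C\ge0$.
\end{lemma}

The proof is in Appendix~\ref{AppA}.

\subsection{System parameters}\label{SecPar}

We say that a rotor has a {\it single anisotropic suspension} if
\begin{equation}\label{single}
K=\diag(K_-,K_+),\qquad K_+=K_-+\delta\,ee^T,\qquad\delta>0,\quad e\in\mathbb R^N .
\end{equation}
GGG is of this kind. We use the tilts of $(a,o,i)$ as coordinates, so that $e=(1,0,0)^T$.

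In the notation of Ref.~\cite{Comandi}, $M=\sum_\lambda m_\lambda c_\lambda c_\lambda^T+\diag(I_{\lambda\xi})$, with
\begin{equation}
c_a=(-\Delta L/2,0,0)^T,\qquad c_o=(-L_a-\Delta L,L_o,0)^T,\qquad c_i=(L_a,0,L_i)^T .
\end{equation}
Gravity contributes $g\,\diag(-(m_o+m_a/2)\Delta L,\,m_oL_o,\,m_iL_i)$ to $K_\pm$. We take the elastic energy of each suspension to be quadratic in the relative tilt across it. The angular stiffness is $0.025$ J, and $2.6$ times as much for the central suspension in its stiff direction. Tables I and II of Ref.~\cite{Comandi} then give, in SI units, $\delta=0.040$ and
\begin{equation}\label{num}
M=\begin{pmatrix}0.7206&-0.7992&0.0855\\-0.7992&1.9483&0\\0.0855&0&0.1027\end{pmatrix},\qquad
K_-=\begin{pmatrix}0.2097&-0.025&-0.025\\-0.025&41.58&0\\-0.025&0&4.44\end{pmatrix}.
\end{equation}

\section{Results: the normal modes}\label{SecRes}

\subsection{The secular equation}

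Assume (\ref{single}) and $C=R=0$. Put $K_0=(K_-+K_+)/2$ and
\begin{equation}\label{Z}
Z_\alpha(u)=K_\alpha-u^2M+u\Omega P,\qquad f_\alpha(u)=\det Z_\alpha(u),\qquad\alpha=-,0,+ .
\end{equation}
The diagonal blocks of $Q$ are $Z_0(u)$ and $Z_0(v)$, and both off-diagonal blocks equal $-\tfrac12\delta\,ee^T$. Let $h(u)=\tfrac12\delta\,e^TZ_0(u)^{-1}e$. The rank-one determinant formula gives $f_\pm=f_0(1\pm h)$ and
\begin{equation}\label{sec}
\det Q=f_0(u)f_0(v)\left[1-h(u)h(v)\right]=\tfrac12\left[f_-(u)f_+(v)+f_+(u)f_-(v)\right].
\end{equation}
For $P=0$, let $a_1\le\dots\le a_N$ and $b_1\le\dots\le b_N$ be the zero-spin angular frequencies in the soft and in the stiff plane. The normal modes at any spin are then the roots of
\begin{equation}\label{sec0}
\prod_j(a_j^2-u^2)(b_j^2-v^2)+\prod_j(b_j^2-u^2)(a_j^2-v^2)=0 .
\end{equation}
The whole frequency diagram is thus fixed by $2N$ numbers that can be measured at rest.

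\subsection{Number of instability regions}

\begin{theorem}\label{T1}
Let $P=0$, let $K>\tfrac14\hat C\hat M^{-1}\hat C$, and let $\gamma\ge0$. The number of connected components of $\{\Omega>0:\Gamma(\Omega)>\gamma\}$ is at most
\begin{equation}
\tfrac12N(N+1)\quad\text{if }R=0,\qquad\qquad N^2+\lceil N/2\rceil\quad\text{for any }R\ge0 .
\end{equation}
The first bound is attained for every $N$.
\end{theorem}

The hypothesis on $K$ says that the non-rotating damping is below critical. For $C=0$ it is just $K>0$.

{\it Proof.} A congruence with $\hat M^{-1/2}$ reduces the problem to $M=1$. Suppose that there are at least $n$ components. Choose speeds
\begin{equation}
0=\Omega_0'<\Omega_1<\Omega_1'<\dots<\Omega'_{n-1}<\Omega_n
\end{equation}
with $\Gamma(\Omega_j)>\gamma$ and $\Gamma(\Omega_j')\le\gamma$. Choose $\gamma'$ with $\gamma<\gamma'<\min_j\Gamma(\Omega_j)$. The inequalities $\Gamma(\Omega_j')<\gamma'<\Gamma(\Omega_j)$ survive if a small positive multiple of the identity is added to $R$, so we may assume that $R=0$ or $R>0$. By continuity, $\Gamma=\gamma'$ at $2n-1$ or more positive speeds.

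The substitution $q=e^{\gamma't}\tilde q$ preserves the form of Eq.~(\ref{eom}), with
\begin{equation}
C\to C+2\gamma',\qquad K\to K+\gamma'\hat C+\gamma'^2+\gamma'R .
\end{equation}
The new $C$ is positive definite, and $K-\hat C^2/4$ has not decreased. Hence Lemma~\ref{L1} applies to the new system, which we use from now on. At each of the $2n-1$ speeds it has a mode with real $\sigma$, and so a real common zero $(u,v)$ of $F_\pm$.

This zero lies in ${\cal D}$. Indeed, the imaginary part of $\psi^*Q\psi=0$ reads
\begin{equation}
u\,\phi^*C\phi-v\,\chi^*C\chi+\sigma\,\psi^*G\psi=0 .
\end{equation}
If $v\le0$, then $u>0$ and $\sigma>0$, so all three terms are non-negative and must vanish. This forces $G=0$, $\phi=0$ and $v=0$. But then $\psi^*Q\psi=\psi^*H\psi>0$, a contradiction. Thus $v>0$, and in the same way $u>0$.

Let $n_0$ be the number of positive speeds at which $\sigma=0$ is a root. They are zeros of
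\begin{equation}
\det(K-\Omega^2+\Omega\hat CJ).
\end{equation}
This polynomial has degree $4N$, and transposition shows that it is even. Hence $n_0\le2N$.

Let $n_1$ be the number of other positive speeds with a real root $\sigma$. Since Eq.~(\ref{eom}) is real, $-\sigma$ is also a root, so each of these speeds gives two zeros, $(u,v)$ and $(v,u)$. Different speeds give different zeros, because $u+v=2\Omega$.

If $R=0$, Lemma~\ref{L1} gives $n_0+2n_1\le2N^2$. Therefore
\begin{equation}
2n-1\le n_0+n_1=\tfrac12n_0+\tfrac12(n_0+2n_1)\le N+N^2 .
\end{equation}
As $N(N+1)$ is even, $n\le N(N+1)/2$. If $R>0$, the same steps give $2n-1\le N+2N^2$, which is the second bound. Sharpness is shown after Corollary~\ref{C1}. $\square$

\subsection{Location of the instability regions}

Now let $C=R=0$ and allow any $P\ge0$. Choose real symmetric $N\times N$ matrices $K_\pm$ with $0<\hat K_-\le K\le\hat K_+$. In the case (\ref{single}) we take the matrices given there.

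Define $f_\pm$ by Eq.~(\ref{Z}). Let $a_j(\Omega)$ and $b_j(\Omega)$ be the positive roots of $f_-$ and $f_+$, in increasing order. These are the forward whirl frequencies of two isotropic rotors, and for $P=0$ they are constant. Let $p_1\le\dots\le p_N$ be the eigenvalues of $M^{-1}P$. For $j\le k$ define the {\it window}
\begin{equation}
W_{jk}=\{\Omega>0:\ a_j+a_k\le2\Omega\le b_j+b_k\}.
\end{equation}

\begin{theorem}\label{T2}
(i) $W_{jk}$ is a non-empty compact interval if $p_j+p_k<2$, and is empty otherwise. Outside the windows all $4N$ frequencies $\sigma$ are real.

(ii) Assume (\ref{single}). Let a non-empty window be disjoint from all the others, and suppose that $f_-$ and $f_+$ have no common root for $\Omega$ in this window. Then the window contains an instability region.
\end{theorem}

The proof is in Appendix~\ref{AppB}. Together, the two theorems give an exact count.

\begin{corollary}\label{C1}
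Assume (\ref{single}) and $P=C=R=0$. Suppose that $a_j<b_j$ for all $j$, and that the intervals $W_{jk}=[(a_j+a_k)/2,\,(b_j+b_k)/2]$, $j\le k$, are pairwise disjoint. Then there are exactly $N(N+1)/2$ instability regions, one in each $W_{jk}$. The region in $W_{jj}$ is the whole interval $(a_j,b_j)$.
\end{corollary}

{\it Proof.} The hypotheses make the $2N$ numbers $a_j,b_j$ distinct, so $f_-$ and $f_+$ have no common root. By Theorem~\ref{T2} every window contains a region, and by Theorem~\ref{T1} there are no others.

For $a_j<\Omega<b_j$, Eq.~(\ref{sec}) at $\sigma=0$ gives $\det Q=f_-(\Omega)f_+(\Omega)<0$. Along $i\sigma>0$ the determinant is real and tends to $+\infty$, so it has a root there. $\square$

Take $M=1$, $K_-=\diag(4,4^2,\dots,4^N)$ and $e=(1,\dots,1)^T$. The sums $2^j+2^k$, $j\le k$, are distinct, so the Corollary applies for small $\delta$. This shows that the first bound of Theorem~\ref{T1} is attained.

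For weak anisotropy, Eq.~(\ref{sec0}) also gives the size of each region. Put $\Delta_j=b_j-a_j$ and $\Omega_{jk}=(a_j+b_j+a_k+b_k)/4$. Near $W_{jk}$, and to leading order in $\delta$, the equation reduces to $(u-a_j)(v-b_k)+(u-b_j)(v-a_k)=0$. Inside the region this gives
\begin{equation}\label{bubble}
\Gamma^2\simeq\tfrac14\Delta_j\Delta_k-(\Omega-\Omega_{jk})^2 .
\end{equation}
This is the familiar first-order instability bubble~\cite{MacKay,KirillovC}, here with width $\sqrt{\Delta_j\Delta_k}$.

\subsection{Comparison with the GGG computation}

With the matrices (\ref{num}), the equations $f_\pm=0$ are cubics in $u^2$ that can be solved by hand. They give
\begin{equation}
a_j/2\pi\simeq0.086,\ 0.91,\ 1.27\ \text{Hz},\qquad\Delta_j/2\pi\simeq7.7,\ 0.21,\ 0.55\ \text{mHz}.
\end{equation}
The two differential periods are $11.7$ s and $10.7$ s. These values agree to about one percent with those quoted in Sec.~\ref{SecRot}.

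The six windows are each less than $0.01$ Hz wide and are more than $0.15$ Hz apart. Corollary~\ref{C1} therefore applies with a wide margin, and {\it the undamped GGG model has exactly six instability regions}. They are listed in Table~\ref{Tab}.

\begin{table}[htbp]
\caption{Instability regions of the undamped GGG model with $P=0$. Widths and growth times are leading-order values from Eq.~(\ref{bubble}).}\label{Tab}
\begin{tabular}{ccccc}
\hline
$(j,k)$&$\nu_s$ (Hz)&Width (mHz)&Shortest $1/\Gamma$ (s)&Reported in Ref.~\cite{Comandi}\\
\hline
(1,1)&0.089&7.7&41&yes\\
(1,2)&0.50&1.3&250&no\\
(1,3)&0.68&2.1&150&no\\
(2,2)&0.91&0.21&1600&yes\\
(2,3)&1.09&0.33&950&no\\
(3,3)&1.27&0.55&580&yes\\
\hline
\end{tabular}
\end{table}

Intersecting the frequency diagram with the line $\nu=\nu_s$, as in Ref.~\cite{Comandi}, detects only the regions with $j=k$. The other three lie at crossings of a horizontal branch with an inclined one. That paper advises avoiding such crossings, but describes them as splittings of the modes and not as instabilities.

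It also finds the two common-mode regions wider than the differential one, whereas here they are narrower. Its equations are linearized about the equilibrium displaced by the mounting offset. This displacement is amplified at those speeds, which may account for the difference.

\subsection{Role of the polar moments of inertia}\label{SecPolar}

With $P\ne0$, Eq.~(\ref{sec}) and Theorem~\ref{T2} still hold, but windows can move or disappear. For the GGG dimensions the rigid-body value is $P=\diag(0.00035,0.159,0.091)$ kg\,m$^2$. It gives $p_1\simeq0$, $p_2\simeq0.15$ and $p_3\simeq1.10$, so that $W_{33}$ is empty and five windows remain.

Polar inertia can also increase the number of regions, so the hypothesis $P=0$ in Theorem~\ref{T1} cannot be dropped.

\begin{theorem}\label{T3}
There is an undamped rotor with $N=3$, $0\le P<M$ and a single anisotropic suspension that has at least seven instability regions.
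\end{theorem}

The example is given in Appendix~\ref{AppC}. In it, two resonances coincide and produce three regions.

\section{Concluding remarks}\label{SecCon}

In the model of Ref.~\cite{Comandi} without rotating damping, the largest possible number of instability regions of an $N$-body rotor is $N(N+1)/2$, whatever the anisotropy. For a single anisotropic suspension, the zero-spin frequencies determine all the undamped modes and provide a simple test for this number to be reached. GGG passes the test, which adds three flutter regions to the three already reported.

Whether these narrow regions can be observed depends on the damping and on the polar inertia, and we have made no comparison with run-up data. We do not know whether the bound with rotating damping is sharp for general $N$, nor what the sharp bound is for $P\ne0$.

\appendix

\section{The number of common zeros}\label{AppA}

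We prove Lemma~\ref{L1}. We use the several-variable form of Rouch\'e's theorem~\cite{AY}. Let ${\cal O}\subset\mathbb C^2$ be bounded and open. Let $\Phi_t$, $0\le t\le1$, be a continuous family of polynomial maps $\mathbb C^2\to\mathbb C^2$ with no zeros on $\partial{\cal O}$. Then each $\Phi_t$ has finitely many zeros in ${\cal O}$, and the sum of their multiplicities, which are positive integers, does not depend on $t$.

Condition (\ref{adm}) is linear in $(H,C)$. In each of the two cases of the Lemma, the allowed triples $(H,C,G)$ therefore form a convex set. We join the given triple to a simple one by a segment, and show that no common zero can enter or leave ${\cal D}$ along the way. Exchanging the two blocks together with $u$ and $v$ exchanges $Q_+$ and $Q_-$, so the two variables play the same role.

{\it Step 1: there are no common zeros on the boundary.} If $u=i\rho$ and $v=i\eta$ are both imaginary, then
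\begin{equation}
Q_\pm=H+\diag(\rho^2\mp\rho C,\;\eta^2\pm\eta C)\pm\tfrac12(\eta-\rho)G .
\end{equation}
For at least one sign the last term is non-negative, and that matrix is positive definite by (\ref{adm}).

Next let $u=i\rho$ and $\re v>0$, and let $\psi=(\phi,\chi)\ne0$ be a null vector of $Q_\pm$. The imaginary part of $\psi^*Q_\pm\psi=0$, divided by $-\re v$, is
\begin{equation}\label{imag}
2|\chi|^2\,\im v\pm\left(\chi^*C\chi+\tfrac12\psi^*G\psi\right)=0 .
\end{equation}
If $G>0$, the bracket is positive. If $G=0$, then $\chi\ne0$, since otherwise $\phi^*(H_{11}+\rho^2\mp\rho C)\phi=0$, against (\ref{adm}). As $C>0$ in this case, the bracket is again positive.

Hence $F_+=0$ requires $\im v<0$, while $F_-=0$ requires $\im v>0$. They cannot both hold.

{\it Step 2: common zeros do not escape to infinity.} Suppose that there is a sequence of common zeros in ${\cal D}$, for triples on the segment, with $|u|\ge|v|$ and $|u|\to\infty$. Passing to a subsequence, we may assume that the triples converge.

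For each sign take a unit null vector $(\phi,\chi)$ of $Q_\pm$. The first block row gives $\phi=O(1/|u|)$, so $|\chi|\to1$. The second block row, multiplied by $\chi^*$, gives
\begin{equation}\label{inf}
v^2|\chi|^2=\chi^*H_{22}\chi\mp iv\,\chi^*C\chi\pm i\sigma\,\chi^*G_{22}\chi+\chi^*(H_{21}\pm i\sigma G_{21})\phi .
\end{equation}

If $G=0$, the last term tends to zero and $v$ stays bounded. Along a subsequence we obtain a limit $v$ with $\re v\ge0$ and, for each sign, a unit vector $\chi$ with
\begin{equation}
v^2=\chi^*H_{22}\chi\mp iv\,\chi^*C\chi .
\end{equation}
If $\re v=0$, this contradicts (\ref{adm}). If $\re v>0$, its imaginary part gives $\pm\im v<0$ for both signs, which is impossible.

If $G>0$, the last term of Eq.~(\ref{inf}) is bounded. The equation then gives $v=O(|u|^{1/2})$, so that $\sigma/u\to1/2$ and
\begin{equation}
v^2/u=\pm\tfrac i2\,\chi^*G_{22}\chi+o(1).
\end{equation}
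Since $\chi^*G_{22}\chi$ is bounded away from zero, this cannot hold for both signs.

By Steps 1 and 2, the common zeros in ${\cal D}$ for all triples on the segment lie in one compact subset of ${\cal D}$. Choose a bounded open ${\cal O}$ that contains this subset and has its closure in ${\cal D}$. By Rouch\'e's theorem the number of common zeros is constant along the segment.

{\it Step 3: the count at the end of the segment.} For $G=0$ take $H=2$ and $C=2$, which is admissible. Then
\begin{equation}
F_\pm=\left[1-(u\mp i)^2\right]^N\left[1-(v\pm i)^2\right]^N .
\end{equation}
The common zeros in ${\cal D}$ are $u=v=1+i$ and $u=v=1-i$. At each of them two transversal lines of multiplicity $N$ meet, so the total is $2N^2$.

For $G>0$ take $H=G=1$ and $C=0$. Then
\begin{equation}
F_\pm=(1-u^2\pm i\sigma)^N(1-v^2\pm i\sigma)^N .
\end{equation}
There are four ways to pair a factor of $F_+$ with a factor of $F_-$. In each, the difference of the two factors is $2i\sigma$ or $2\sigma[i\pm(u+v)]$, which vanishes in ${\cal D}$ only for $\sigma=0$. Each pair thus has one simple common zero in ${\cal D}$, at $u=v=1$. Multiplicities add over factors, so the total is $4N^2$. $\square$

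\section{The windows}\label{AppB}

We prove Theorem~\ref{T2}. For real $\sigma$ the matrix $Q$ is now Hermitian. The {\it index} of a Hermitian matrix is its number of negative eigenvalues.

{\it The isotropic rotors.} For $u=s\Omega>0$,
\begin{equation}
\frac{Z_\pm(u)}{s\Omega^2}=\frac{K_\pm}{s\Omega^2}-sM+P .
\end{equation}
This matrix is strictly decreasing in $s$ and in $\Omega$. It is positive for small $s$ and negative for large $s$. Hence $f_\pm$ has $N$ positive roots, and the index of $Z_\pm(u)$ is the number of them below $u$. Since $K_-\le K_+$, we have $a_j\le b_j$.

Moreover, $a_j/\Omega$ and $b_j/\Omega$ decrease strictly from $\infty$ to $p_j$ as $\Omega$ goes from $0$ to $\infty$. This proves the statement about $W_{jk}$.

For $u<0$, the matrix $Z_\pm(u)/|u|=K_\pm/|u|-|u|M-\Omega P$ is strictly decreasing in $|u|$. In the same way, $f_-$ and $f_+$ have negative roots $-a_j'$ and $-b_j'$, with $a_j'\le b_j'$. The index of $Z_\pm(u)$ is the number of roots between $u$ and $0$.

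{\it Part (i).} On the $\sigma$ axis call the $2N$ intervals
\begin{equation}
[a_j-\Omega,\,b_j-\Omega],\qquad[\Omega+a_j',\,\Omega+b_j']
\end{equation}
{\it rising}, and call their mirror images under $\sigma\to-\sigma$ {\it falling}. We have
\begin{equation}
\diag(Z_-(u),Z_-(v))\le Q\le\diag(Z_+(u),Z_+(v)).
\end{equation}
Off the $4N$ intervals the two outer matrices are invertible and have the same index. Therefore $Q$ is also invertible there, with that index.

Call a connected component of the union of the intervals a {\it cluster}. Across a cluster, the index of $Q$ increases by the number of rising intervals in it minus the number of falling ones.

Rising intervals lie in $\sigma>-\Omega$ and falling ones in $\sigma<\Omega$. The only possible contacts between the two kinds are thus between $[a_j-\Omega,b_j-\Omega]$ and $[\Omega-b_k,\Omega-a_k]$. Such a contact occurs exactly when $a_j+a_k\le2\Omega\le b_j+b_k$.

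Outside the windows, each cluster therefore consists of some number $m$ of intervals of one kind, and the index changes by $\pm m$ across it. The order of a zero of $\det Q$ is at least the dimension of the kernel, so the cluster contains at least $m$ real roots. These account for all $4N$ roots, and each cluster contains exactly $m$.

{\it Part (ii).} Choose an open interval $I\supset W_{jk}$ of positive speeds that meets no other window and on which $f_-$ and $f_+$ have no common root. Suppose that all roots $\sigma$ are real for every $\Omega\in I$. We derive a contradiction in three steps.

First, the kernel of $Q$ at a root is one-dimensional. A null vector satisfies
\begin{equation}
Z_0(u)\phi=\tfrac12\delta\,(e^T\chi)\,e,\qquad Z_0(v)\chi=\tfrac12\delta\,(e^T\phi)\,e .
\end{equation}
If $e^T\phi=e^T\chi=0$, then $Z_\pm(u)\phi=Z_\pm(v)\chi=0$, and $u$ or $v$ is a common root of $f_\pm$. So the map $\psi\mapsto(e^T\phi,e^T\chi)$ is injective on the kernel.

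If the kernel were two-dimensional, it would contain vectors $\psi$ and $\psi'$ with images $(0,1)$ and $(1,0)$. Then $Z_0(v)\chi=0$ and $Z_0(v)\chi'=\tfrac12\delta e$. Since $Z_0(v)$ is Hermitian, this gives $0=\chi^*Z_0(v)\chi'=\delta/2$, which is false.

Second, all the roots are simple. Near a root $(\sigma_0,\Omega_0)$, $\det Q$ is a non-vanishing factor times a simple analytic eigenvalue $\mu(\sigma,\Omega)$ of $Q$. The matrix $Q-H$ is homogeneous of degree two in $(\sigma,\Omega)$. At the root, with a unit null vector $\psi$, Euler's identity gives
\begin{equation}
\sigma\,\partial_\sigma\mu+\Omega\,\partial_\Omega\mu=-2\psi^*H\psi<0 .
\end{equation}
At a multiple root $\partial_\sigma\mu=0$, hence $\partial_\Omega\mu\ne0$. The equation $\mu=0$ then reads
\begin{equation}
\Omega-\Omega_0=\kappa(\sigma-\sigma_0)^r+\dots,\qquad r\ge2,\quad\kappa\ne0 .
\end{equation}
This has non-real solutions $\sigma$ for some real $\Omega$ arbitrarily close to $\Omega_0$, contrary to our assumption.

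Third, call a root rising if $\partial_\sigma\mu<0$ and falling if $\partial_\sigma\mu>0$. Being simple, the roots keep their order and their kind throughout $I$. The number $\Pi$ of pairs made of a rising root and a falling root to its right is therefore constant on $I$.

For $\Omega\in I\setminus W_{jk}$, part (i) shows that all the roots in a cluster are of the same kind as its intervals. Hence $\Pi$ is the number of ordered pairs $(l,l')$ with $b_l+b_{l'}<2\Omega$. This number increases by one or two across $W_{jk}$, which is the contradiction.

So there is a non-real root for some $\Omega\in I$. Roots come in conjugate pairs, and thus $\Gamma(\Omega)>0$. By part (i), the instability region containing this speed lies in $W_{jk}$. $\square$

\section{A rotor with seven instability regions}\label{AppC}

We prove Theorem~\ref{T3}. Take $M=1$ and
\begin{equation}
P=\diag(0.6,\,0,\,0.96),\qquad K_0=\diag(0.16,\,1.44,\,0.288),\qquad e=\left(2,\ \sqrt{2.4},\ 1.2\sqrt\epsilon\right)^T,
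\end{equation}
with $K_\pm=K_0\pm\tfrac12\delta\,ee^T$. We first fix a small $\epsilon>0$ and then take $\delta$ small.

At $\delta=0$ the forward frequencies solve $u_j^2-P_{jj}\Omega u_j=(K_0)_{jj}$. The six resonances $u_j+u_k=2\Omega$ occur at
\begin{equation}
\Omega\simeq0.63\ \ (1,1),\qquad1\ \ (1,2)\text{ and }(1,3),\qquad1.2\ \ (2,2),\qquad1.34\ \ (2,3),\qquad2.68\ \ (3,3).
\end{equation}
The windows shrink to these points as $\delta\to0$.

Since $Z_0$ is diagonal and all $e_j\ne0$, a common root of $f_\pm=f_0(1\pm h)$ requires two diagonal entries of $Z_0$ to vanish together. For real $u$ and $\Omega>0$ this happens only at $\Omega=1$ and $\Omega=16/9$. For small $\delta$, Theorem~\ref{T2} therefore gives four regions away from $\Omega=1$.

At $\Omega=1$ we have $u_1=0.8$ and $u_2=u_3=1.2$. Put $\Omega=1+\delta\tau$ and $u=1.2+\delta\xi$, so that $v=0.8+\delta(2\tau-\xi)$. Up to $O(\delta^2)$, the three small diagonal entries are
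\begin{equation}
Z_0(u)_{22}=-2.4\,\delta\xi,\qquad Z_0(u)_{33}=-1.44\,\delta(\xi-0.8\tau),\qquad Z_0(v)_{11}=-\delta(1.52\tau-\xi).
\end{equation}
The other three have non-zero limits. By Eq.~(\ref{sec}), $\delta^{-3}\det Q$ converges, locally uniformly in $\xi$, to a non-zero multiple of the cubic
\begin{equation}\label{cubic}
(\xi^2-1.52\,\tau\xi+1)(\xi-0.8\,\tau)+\epsilon\,\xi .
\end{equation}
Its roots change sign under $\tau\to-\tau$.

Let $\tau_1=1/0.76$ and $\tau_2=1/\sqrt{0.576}$. Since $0.576<0.76^2$, we can fix $\tau_*$ with $\tau_1<\tau_*<\tau_2$. We examine three values of $\tau$.

\begin{itemize}
\item At $\tau=0$ the cubic is $\xi(\xi^2+1+\epsilon)$, which has a non-real pair of roots.
\item At $\tau=\tau_*$ it has three distinct real roots for $\epsilon=0$, and hence for small $\epsilon$.
\item At $\tau=\tau_2$ it equals $(\xi-\xi_2)^2(\xi-1/\xi_2)+\epsilon\xi$, with $\xi_2=\sqrt{10/9}>1$. For small $\epsilon>0$ the double root splits into a non-real pair, because $(\xi-\xi_2)^2\simeq-\epsilon\xi_2/(\xi_2-1/\xi_2)<0$.
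\end{itemize}

These properties persist for small $\delta$. They describe the three roots near $\sigma=0.2$ and their mirror images near $\sigma=-0.2$. The remaining six roots are near the distinct values $\pm1.2$, $\pm1.24$ and $\pm2.2$. They stay real, because $\det Q$ is a real polynomial in $\sigma$.

The rotor is thus unstable at $\tau=-\tau_2,\,0,\,\tau_2$, and has only real frequencies at $\tau=\pm\tau_*$. This gives at least three regions near $\Omega=1$, and at least seven in all. $\square$

\end{document}
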